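\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\matr{\R^{3\times3}}
\def\SL{\mathsf{SL}}
\def\cF{\mathcal{F}}
\def\cY{\mathcal{Y}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\homo{\mathrm{hom}}
\def\qc{\mathrm{qc}}
\def\ny{\nabla y}
\def\nP{\nabla P}
\def\io{\int_\Omega}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\wk{\rightharpoonup}
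\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Homogenization in finite plasticity with determinant constraints]{Homogenization in finite plasticity with determinant constraints and unbounded plastic strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic homogenization of the stored energy of finite-strain elastoplasticity with a gradient regularization of the plastic strain. For quadratic elastic growth, we show that the multi-cell formula gives the $\Gamma$-limit for every exponent $q>1$ of the regularization, without compactness, convexity, or coercivity assumptions on the hardening. The elastic density is only lower semicontinuous, and an upper bound is required only on $\SL(3)$. In particular, orientation-preserving and incompressible neo-Hookean materials are covered.
\end{abstract}

\maketitle
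{\parskip=0em \tableofcontents}

\section{Introduction}

We are concerned with the effective behavior of periodic elastoplastic composites at large strains. If the body occupies $\Omega\subset\R^3$ and its microstructure has size $\eps$, the energy stored by a deformation $y$ and a plastic strain $P$ is
\begin{equation}\label{Feps}
\cF_\eps(y,P)\coloneqq\io W\Big(\frac x\eps,\ny P^{-1}\Big)\dd x+\io H\Big(\frac x\eps,P\Big)\dd x+\io|\nP|^q\dd x .
\end{equation}
Here $P$ ranges in the group $\SL(3)$ of matrices with unit determinant, $\ny P^{-1}$ is the elastic strain, $W$ is the elastic energy density, and $H$ is the hardening.

The $\Gamma$-limit of \eqref{Feps} was found by {\sc Davoli, Gavioli \& Pagliari} \cite[Theorem~2.2]{DGP1}, who applied it to high-contrast media in \cite{DGP2}. Their theorem has three groups of hypotheses. First, $q>3$. Second, $P$ is confined to a compact neighborhood of the identity that is geodesically convex for a Finsler metric, and $H$ is Lipschitz there. Third, $W$ obeys a quadratic bound and a local Lipschitz estimate on all of $\matr$. The last hypothesis excludes the requirement that $W(z,F)=+\infty$ for $\det F\le0$, whose treatment is singled out as a difficulty in both papers.

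Our main result, Theorem~\ref{main}, removes all three restrictions. For quadratic growth, the homogenization formula of \cite{DGP1} holds for every $q>1$; the effective domain of $H$ may be unbounded and have any shape; and $W$ may take the value $+\infty$ anywhere outside $\SL(3)$. The same is true for every growth exponent $p\in(1,2]$, and we also obtain results for $p>2$. The formula fails for $q=1$, and so does its validity under our hypothesis on $W$ when $p\ge3$, see Remark~\ref{sharp}.

Plastic strains that are merely Sobolev, and possibly unbounded, are customary in the existence theory, see, e.g., \cite{MM}. As for determinant constraints, they are problematic already in elasticity, where the classical theorem of {\sc Braides} and {\sc M\"uller} \cite{Br,Mu} does not apply to them. Known results deal with small loads \cite{NS}, with densities that blow up at $\det F=0$ but allow for negative determinants \cite{ALM}, and with an upper bound for incompressible materials \cite{RS}; we refer to the introduction of \cite{RS} for an overview. To our knowledge, Theorem~\ref{main} is new also when $P\equiv I$. For this aspect, the closest work is that of {\sc Koumatos, Rindler \& Wiedemann} \cite{KRW}, who showed that pointwise constraints on the Jacobian are flexible in $W^{1,p}$ when $p$ is below the dimension, and deduced relaxation theorems. We build on their idea. As in \cite{KRW}, the constraint is satisfied at every scale $\eps$ but is not inherited by the limit.

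Let us describe the proofs. We first replace $W$ by a quasiconvex density with standard growth, in the spirit of \cite{ALM}. For the lower bound, we cut off the region where $P$ is large and discard the resulting error by a Helmholtz projection. The upper bound is harder, because $P^{-1}$ may fail to be $p$-integrable on every open set, and then smooth correctors have infinite energy. If $P^{-1}$ is $p$-integrable on almost every coordinate plane, we reparametrize the correctors so that they do not vary across the planes where its norm is large. A Baire category argument, as in \cite{DM,Ki}, then restores the original density $W$. In the remaining range, which is $1<q<4/3$ for quadratic growth, we modify $y$ and $P$ together on a small set. To this end we combine truncation by maximal functions \cite{AF} with homogeneous extensions from the edges of a triangulation \cite{Be,Zi}, and we cut the singular set of $P$ in a thin layer whose width depends on the size of $P$.

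\subsection*{Outline}
Section~\ref{sec:math} contains the assumptions and the statements. In Section~\ref{sec:pre} we collect the tools and introduce the auxiliary elastic density. Theorem~\ref{main} and the convergence of minimizers are proved in Section~\ref{sec:hom}.

\section{Mathematical setting and results}\label{sec:math}

We fix a bounded Lipschitz domain $\Omega\subset\R^3$ and exponents $p,q\in(1,+\infty)$, and we set $Q\coloneqq(0,1)^3$. We write $|\cdot|$ for Euclidean norms and for the Lebesgue measure. Note that $|G|\ge1$ and $|G^{-1}|\le C|G|^2$ for $G\in\SL(3)$. Cubes have their sides parallel to the axes, and a \emph{coordinate line} is a line parallel to an axis. The positive constants $c$ and $C$ may change from line to line.

On $W\colon\R^3\times\matr\to[0,+\infty]$ we assume the following, for some $c_1,c_2>0$.
\begin{enumerate}[label=\textbf{E\arabic*:},ref=E\arabic*]
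\item\label{E1} It is Borel, $Q$-periodic in the first variable, and lower semicontinuous in the second.
\item\label{E2} $W(z,F)\ge c_1|F|^p-c_2$ for all $z$ and $F$.
\item\label{E3} $W(z,F)\le c_2(1+|F|^p)$ for all $z$ and all $F\in\SL(3)$. If $p\ge3$, this bound holds for all $F\in\matr$.
\end{enumerate}
An example with $p=2$ is the neo-Hookean density
\[
W(z,F)=\begin{cases}\mu(z)\big(|F|^2-3-2\log\det F\big)+\lambda(z)(\det F-1)^2&\text{if }\det F>0,\\+\infty&\text{otherwise,}\end{cases}
\]
with periodic coefficients $c\le\mu\le C$ and $\lambda\ge0$. Its incompressible version, equal to $+\infty$ outside $\SL(3)$, is admissible too.

Given $H\colon\R^3\times\SL(3)\to[0,+\infty]$, we put
\[
H_\homo(G)\coloneqq\int_QH(z,G)\dd z,\qquad K\coloneqq\{G\in\SL(3):H_\homo(G)<+\infty\}.
\]
\begin{enumerate}[label=\textbf{H\arabic*:},ref=H\arabic*]
\item\label{H1} $H$ is Borel, $Q$-periodic in the first variable, and lower semicontinuous in the second.
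\item\label{H2} The restriction of $H(z,\cdot)$ to $K$ is continuous, and $H(z,G)\le h(z)+c_3H_\homo(G)$ for some $c_3>0$ and some $Q$-periodic, locally integrable $h\colon\R^3\to[0,+\infty)$.
\end{enumerate}
Nothing is assumed about the set $K$, and $H=0$ is allowed. The inequality in \ref{H2} is automatic for composites with finitely many phases. Up to changes on a null set of points $z$, the densities in \cite{DGP1} meet all our assumptions.

When $P$ is unbounded, the energy need not control any Sobolev norm of $y$. We therefore work in the class $\cY(\Omega)$ of measurable maps $y\colon\Omega\to\R^3$ whose restrictions to almost all coordinate lines are in $W^{1,1}_{\rm loc}$. The gradient of such a map is defined along lines. It obeys the product and chain rules, and the gradients of two maps agree almost everywhere on the set where the maps agree. If $y\in\cY(\Omega)$ and $\ny\in L^s$ for some $s\ge1$, then $y\in W^{1,s}(\Omega;\R^3)$. Thus, maps with finite energy belong to $W^{1,p}$ when $P$ is bounded, and to $W^{1,1}$ when $1/p+1/q\le4/3$. We denote by $\cY_0(\Omega)$ the class of maps whose extension by zero is in $\cY(\R^3)$.

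We define $\cF_\eps$ by \eqref{Feps} on
\[
\mathcal X\coloneqq\cY(\Omega)\times W^{1,q}(\Omega;\SL(3)),
\]
and we set $\cF_\eps\coloneqq+\infty$ on all other measurable pairs $(y,P)\colon\Omega\to\R^3\times\SL(3)$. We use convergence in measure. Hence, $\cF_\eps$ $\Gamma$-converges to $\cF$ if, for every $\eps_k\to0$ and every $(y,P)$, we have $\cF(y,P)\le\liminf_k\cF_{\eps_k}(y_k,P_k)$ whenever $(y_k,P_k)\to(y,P)$ in measure, and $\limsup_k\cF_{\eps_k}(y_k,P_k)\le\cF(y,P)$ for at least one such sequence, called a recovery sequence.

\begin{theorem}\label{main}
Let \ref{E1}--\ref{E3} and \ref{H1}--\ref{H2} hold. For all $F\in\matr$ and $G\in\SL(3)$, the limit
\[
W_\homo(F,G)\coloneqq\lim_{\lambda\to+\infty}\frac1{\lambda^3}\inf\bigg\{\int_{\lambda Q}W\big(z,(F+\nabla\phi(z))G^{-1}\big)\dd z:\phi\in W^{1,p}_0(\lambda Q;\R^3)\bigg\}
\]
exists and satisfies $c|FG^{-1}|^p-C\le W_\homo(F,G)\le C(1+|FG^{-1}|^p)$. Suppose that one of the following conditions holds:
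\begin{enumerate}[(a)]
\item $p\le2$;
\item $q\ge 2p/(p+1)$;
\item $H_\homo(G)\ge c|G^{-1}|^p-C$ for all $G\in\SL(3)$, as is the case when $K$ is bounded.
\end{enumerate}
Then $\cF_\eps$ $\Gamma$-converges to
\[
\cF(y,P)\coloneqq\begin{cases}\displaystyle\io\Big(W_\homo(\ny,P)+H_\homo(P)+|\nP|^q\Big)\dd x&\text{if }(y,P)\in\mathcal X,\\+\infty&\text{otherwise.}\end{cases}
\]
In cases {\rm(b)} and {\rm(c)}, there are recovery sequences with $P_k=P$ and $y_k-y\to0$ uniformly.
\end{theorem}

By the last assertion, in cases (b) and (c) the result holds as well for the topology used in \cite{DGP1}. Thus Theorem~\ref{main} contains \cite[Theorem~2.2]{DGP1}.

\begin{coro}\label{cor}
In the setting of Theorem~\ref{main}, suppose that $K\ne\emptyset$ and $H(z,G)\ge c|G|-C$. Let $y_D\colon\R^3\to\R^3$ be bounded and Lipschitz, and set $\mathcal X_D\coloneqq\{(y,P)\in\mathcal X:y-y_D\in\cY_0(\Omega)\}$. Then
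\[
\lim_{\eps\to0}\inf_{\mathcal X_D}\cF_\eps=\min_{\mathcal X_D}\cF,
\]
and every sequence of almost minimizers has a subsequence that converges in measure to a minimizer of $\cF$ in $\mathcal X_D$.
\end{coro}

\begin{remark}[Optimality]\label{sharp}
The theorem is false for $q=1$. Indeed, if $H=0$, a plastic strain that jumps across a plane is a limit of smooth ones with bounded energy.

The distinction between $p<3$ and $p\ge3$ in \ref{E3} is necessary too, as shown by the following example in the spirit of \cite{BM}. Let $p\ge3$, $H=0$, and $F_0\coloneqq\diag(1,1,2)$. Let $W(F)\coloneqq|F|^p$ on $\SL(3)\cup\{F_0\pm e_1\otimes e_2\}$, and $W\coloneqq+\infty$ elsewhere. The laminates $y_k(x)\coloneqq F_0x+k^{-1}\dist(kx_2,\mathbb Z)e_1$, with $P_k=I$, have bounded energy and converge to $F_0x$. On the other hand, for $\phi\in W_0^{1,p}(\lambda Q;\R^3)$ the mean of $\det(F_0+\nabla\phi)$ is $2$. If $W(F_0+\nabla\phi)$ were finite a.e., we would get $\nabla\phi=\pm e_1\otimes e_2$ a.e., which is impossible because $\partial_1\phi=0$ forces $\phi=0$. Hence $W_\homo(F_0,I)=+\infty$, and the formula fails.
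\end{remark}

\begin{remark}[What is left open]
For $p>2$ and $q<2p/(p+1)$, if (c) fails, we prove only the lower bound. Moreover, the example above says nothing about specific densities with $p\ge3$ that blow up continuously as $\det F\to0^+$, and we do not treat them.
\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Classical tools}
We say that $g\colon\R^3\times\matr\to[0,+\infty)$ is a \emph{standard integrand} if it is measurable and $Q$-periodic in the first variable, and
\begin{gather}
c|F|^p-C\le g(z,F)\le C(1+|F|^p),\label{growth}\\
|g(z,F)-g(z,F')|\le C(1+|F|+|F'|)^{p-1}|F-F'|.\label{plip}
\end{gather}

\begin{theorem}[\cite{Br,Mu}, {\cite[Chapter~14]{BD}}]\label{classic}
Let $g$ be a standard integrand. Then
\[
g_\homo(F)\coloneqq\lim_{\lambda\to+\infty}\inf\Big\{\fint_{\lambda Q}g(z,F+\nabla\phi)\dd z:\phi\in W_0^{1,p}(\lambda Q;\R^3)\Big\}
\]
exists and equals the infimum of the same expression over $\lambda\in\mathbb N$. If $O$ is bounded and open, $\eps_k\to0$, and $u_k\wk u$ in $W^{1,p}(O;\R^3)$, then $\int_Og_\homo(\nabla u)\le\liminf_k\int_Og(x/\eps_k,\nabla u_k)$.
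\end{theorem}

\begin{lemma}[Decomposition lemma \cite{FMP}]\label{dec}
If $v_k\wk0$ in $W^{1,p}(\Omega;\R^3)$, then, along a subsequence, there are $w_k\wk0$ in $W^{1,p}(\Omega;\R^3)$ such that $\{|\nabla w_k|^p\}$ is equiintegrable and $|\{\nabla w_k\ne\nabla v_k\}|\to0$.
\end{lemma}

For a continuous $u\colon\matr\to[0,+\infty)$, the quasiconvex envelope is
\[
u^\qc(F)=\inf\Big\{\fint_Ou(F+\nabla\phi)\dd x:\phi\in C_c^\infty(O;\R^3)\Big\}.
\]
It does not depend on the bounded open set $O$, and it is rank-one convex. A nonnegative rank-one convex function with the upper bound in \eqref{growth} satisfies \eqref{plip}, with a constant that depends only on $p$ and on that bound. For these facts, see \cite{Da}.

We also use the Riemann--Lebesgue lemma in the following form, which is obtained by approximation with simple functions. If $x\mapsto\psi(x,\cdot)$ is Bochner integrable on $E\subset\Omega$, with values in the space of bounded measurable $mQ$-periodic functions with the supremum norm, then
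\begin{equation}\label{RL}
\lim_{\eps\to0}\int_E\psi\Big(x,\frac x\eps\Big)\dd x=\int_E\fint_{mQ}\psi(x,z)\dd z\dd x.
\end{equation}

\subsection{Compactness}
Let $T_M\colon\R^3\to\R^3$ be the truncation of each component at $\pm M$. For $(y,P)\in\mathcal X$ we have
\begin{equation}\label{trunc}
|\nabla T_M(y)P^{-1}|\le|\ny P^{-1}|,\qquad\Big|\nabla\frac{T_M(y)}{|P|}\Big|\le|\ny P^{-1}|+CM|\nP|.
\end{equation}

\begin{lemma}\label{comp}
Let $(y_k,P_k)\in\mathcal X$ satisfy $\sup_k\io\big(|\ny_kP_k^{-1}|^p+|\nP_k|^q\big)\dd x<+\infty$.
\begin{enumerate}[(i)]
\item If $(y_k,P_k)\to(y,P)$ in measure, then $(y,P)\in\mathcal X$, $P_k\wk P$ in $W^{1,q}$, and $\ny/|P|\in L^p$. If $(y_k,P_k)\in\mathcal X_D$ for all $k$, then $(y,P)\in\mathcal X_D$.
\item If $(y_k,P_k)\in\mathcal X_D$ and $\{P_k\}$ is bounded in $L^1$, then a subsequence converges in measure.
\end{enumerate}
\end{lemma}

\begin{proof}
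In both cases $\{P_k\}$ is bounded in $W^{1,q}(\Omega)$ by Poincar\'e's inequality. We extend it to a bounded sequence in $W^{1,q}(\R^3;\matr)$. For a line $L$ parallel to $e_i$, set
\[
m_k(L)\coloneqq\|P_k\|_{W^{1,q}(L)}^q+\int_{L\cap\Omega}|\ny_kP_k^{-1}|^p .
\]
The integrals of $m_k$ over all such lines are bounded, and
\begin{equation}\label{line}
\sup_L|P_k|\le Cm_k(L)^{1/q},\qquad\|\partial_iy_k\|_{L^p(L\cap\Omega)}\le Cm_k(L)^{1/p+1/q}.
\end{equation}

\textit{(i)} We may assume convergence a.e. By Fatou's lemma, $m\coloneqq\liminf_km_k$ is integrable. For a.e.\ $L$, choose a subsequence along which $m_k(L)\to m(L)$. Along it, $P_k\to P$ uniformly on $L\cap\Omega$, and $y_k\wk y$ in $W^{1,p}$ on each component of $L\cap\Omega$. Since $|\partial_iy_k|/|P_k|\le|\ny_kP_k^{-1}|$, we find $\int_{L\cap\Omega}(|\partial_iy|/|P|)^p\le m(L)$. This proves the first claim. For the second one, extend $y_k$ by $y_D$ and argue on the whole line.

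\textit{(ii)} By \eqref{line} and the boundary condition, $\{y_k\}$ is bounded in measure. By \eqref{trunc}, the sequence $\{T_M(y_k)/|P_k|\}$ is bounded in $W^{1,1}$ for each $M$. The claim follows from Rellich's theorem and a diagonal argument.
\end{proof}

\subsection{An auxiliary elastic density}
The next lemma is a version of the laminate construction in \cite{KRW}.

\begin{lemma}\label{lam}
Let $p<3$, and let $u\colon\matr\to[0,+\infty)$ be rank-one convex, with $\sup_Fu(F)/(1+|F|^p)<+\infty$. If $u(F)\le c_2(1+|F|^p)$ on $\SL(3)$, then $u(F)\le C(1+|F|^p)$ on $\matr$, where $C$ depends only on $p$ and $c_2$.
\end{lemma}

\begin{proof}
For $s\ge1$, let $\mu(s)$ be the supremum of $u(R_1\diag(\xi)R_2)$ over all rotations $R_1,R_2$ and all $\xi\in[-s,s]^3$. Then $u(F)\le\mu(\max\{1,|F|\})$. For fixed $R_1,R_2$, the function $g(\xi)\coloneqq u(R_1\diag(\xi)R_2)$ is separately convex, so its maximum on $[-s,s]^3$ is attained at a vertex.

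Let $t\ge3$, and suppose that $|\xi_3|=s$ and $s\le|\xi_1|,|\xi_2|\le ts$. Then $\xi_3$ is a convex combination of $1/(\xi_1\xi_2)\in[-1,1]$ and $t\xi_3$, and the weight of the latter is at most $2/(t-1)$. Hence
\[
g(\xi)\le C(ts)^p+\frac2{t-1}\,g(\xi_1,\xi_2,t\xi_3).
\]
Starting from a vertex and treating the three coordinates in turn, we get $\mu(s)\le3C(ts)^p+8(t-1)^{-3}\mu(ts)$. As $p<3$, we can fix $t$ with $8t^p(t-1)^{-3}\le1/2$. The finite number $S\coloneqq\sup_{s\ge1}s^{-p}\mu(s)$ then satisfies $S\le3Ct^p+S/2$.
\end{proof}

\begin{proposition}\label{aux}
There are standard integrands $V$ and $W_n$, $n\ge n_0$, such that $V\le W_n$, $W_n\uparrow W$ pointwise, and $V(z,\cdot)=W_n(z,\cdot)^\qc$ for all $z$ and all $n\ge n_0$.
\end{proposition}

\begin{proof}
Let $\Theta(F)\coloneqq(1+|F|)^{p-1}F$. The metric $d(F,F')\coloneqq|\Theta(F)-\Theta(F')|$ is comparable to $(1+|F|+|F'|)^{p-1}|F-F'|$. We define
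\[
W_n(z,F)\coloneqq\inf_{F'\in\matr}\big\{W(z,F')+n\,d(F,F')\big\},
\]
so that $W_n(z,\cdot)$ is the largest minorant of $W(z,\cdot)$ that is $n$-Lipschitz for $d$. By \ref{E1}, $W_n$ is Lebesgue measurable in $z$ and $W_n\uparrow W$. The choice $F'=I$ gives the upper bound in \eqref{growth}. The lower bound follows from \ref{E2} if $|F'|\ge|F|/2$, and from $d(F,F')\ge c|F|^p$ otherwise. Thus $W_n$ is standard, and so is $W_n^\qc$.

Since $W_n^\qc\le W$, hypothesis \ref{E3} and Lemma~\ref{lam} yield $W_n^\qc(z,F)\le C(1+|F|^p)$ with $C$ independent of $n$. Therefore, there is $n_0$ such that all the functions $W_n^\qc(z,\cdot)$ are $n_0$-Lipschitz for $d$. It follows that $W_n^\qc\le W_{n_0}$, whence $W_n^\qc\le W_{n_0}^\qc$. For $n\ge n_0$ the opposite inequality is clear, and we take $V\coloneqq W_{n_0}^\qc$.
\end{proof}

Let $V_\homo$ be defined as $W_\homo$, with $V$ in place of $W$. It exists by Theorem~\ref{classic}, and Jensen's inequality and the choice $\phi=0$ give
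\begin{equation}\label{Vgrowth}
c|FG^{-1}|^p-C\le V_\homo(F,G)\le C(1+|FG^{-1}|^p).
\end{equation}
We fix once and for all a sequence of functions $\phi_j\in C_c^\infty(m_jQ;\R^3)$, with $m_j\in\mathbb N$ and $\phi_1=0$, which contains a dense subset of $W_0^{1,p}(mQ;\R^3)$ for each $m\in\mathbb N$. We extend each $\phi_j$ periodically. For all $F$, $G\in\SL(3)$, $z_0\in\R^3$, and $n\ge n_0$,
\begin{align}
V_\homo(F,G)&=\inf_j\fint_{m_jQ}V\big(z,(F+\nabla\phi_j(z))G^{-1}\big)\dd z,\label{inf1}\\
V(z_0,FG^{-1})&=\inf_j\fint_{m_jQ}W_n\big(z_0,(F+\nabla\phi_j(z))G^{-1}\big)\dd z.\label{inf2}
\end{align}
The second identity follows from Proposition~\ref{aux} by the change of variables $z\mapsto Gz$. We will see in Corollary~\ref{cell} that $V_\homo=W_\homo$.

\section{Homogenization in finite plasticity}\label{sec:hom}

From now on $\{\eps_k\}$ is an infinitesimal sequence. We first deal with the hardening.

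\begin{lemma}\label{hard}
If $P_k\to P$ in $L^1(\Omega;\SL(3))$, then
\[
\limsup_{k\to+\infty}\io H\Big(\frac x{\eps_k},P\Big)\dd x\le\io H_\homo(P)\dd x\le\liminf_{k\to+\infty}\io H\Big(\frac x{\eps_k},P_k\Big)\dd x .
\]
\end{lemma}

\begin{proof}
The functions $H_n(z,G)\coloneqq\inf_{G'\in\SL(3)}\{\min\{H(z,G'),n\}+n|G-G'|\}$ are bounded and $n$-Lipschitz in $G$, and they increase to $H$. By \eqref{RL}, $\io H_n(x/\eps_k,P_k)\to\io\int_QH_n(z,P)\dd z\dd x$. The second inequality follows by monotone convergence.

For the first one, assume that $H_\homo(P)\in L^1$. The set $K_M\coloneqq\{G:|G|\le M,\ H_\homo(G)\le M\}$ is compact by Fatou's lemma. By \ref{H2}, Dini's theorem, and dominated convergence, $\omega_n(z)\coloneqq\sup_{G\in K_M}(H-H_n)(z,G)$ tends to $0$ in $L^1(Q)$. We bound $H(z,P(x))$ by $H_n(z,P(x))+\omega_n(z)$ if $P(x)\in K_M$, and by $h(z)+c_3H_\homo(P(x))$ otherwise. Then the upper limit is at most
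\[
\io H_\homo(P)\dd x+|\Omega|\,\|\omega_n\|_{L^1(Q)}+\int_{\{P\notin K_M\}}\big(\|h\|_{L^1(Q)}+c_3H_\homo(P)\big)\dd x .
\]
We let first $n$ and then $M$ tend to infinity.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{lower}
Under the assumptions of Lemma~\ref{comp}(i),
\[
\io V_\homo(\ny,P)\dd x\le\liminf_{k\to+\infty}\io V\Big(\frac x{\eps_k},\ny_kP_k^{-1}\Big)\dd x .
\]
\end{proposition}

\begin{proof}
We may suppose that the lower limit is a limit, and pass to subsequences freely. For $M>0$, let
\[
E\coloneqq\{x\in\Omega:\dist(x,\partial\Omega)>1/M,\ |P(x)|+|\ny(x)|\le M\}.
\]
Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $E$, $\chi\in C_c^\infty(\matr)$ equal to $1$ on $\{|G|\le M+1\}$, and $T\in C_c^\infty(\R^3;\R^3)$ equal to the identity near $0$. Set
\[
u_k\coloneqq\zeta\,\chi(P_k)\,\chi(P)\,T(y_k-y).
\]
Then $\nabla u_k=A_k+B_k$, where $A_k\coloneqq\zeta\chi(P_k)\chi(P)\nabla T(y_k-y)(\ny_k-\ny)$ is bounded in $L^p$ by Lemma~\ref{comp}, and
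\[
|B_k|\le C|T(y_k-y)|\,(1+|\nP_k|+|\nP|).
\]
Fix $1<s<\min\{p,q\}$. By H\"older's inequality, $B_k\to0$ and $u_k\to0$ in $L^s$.

The projection onto gradients $\Pi\coloneqq\nabla\Delta^{-1}\operatorname{div}$ is bounded on $L^p(\R^3)$ and $L^s(\R^3)$. Write $\Pi A_k=\nabla v_k$ with $\io v_k=0$. Then $\nabla u_k-\nabla v_k=\Pi B_k\to0$ in $L^s$, and so $v_k\wk0$ in $W^{1,p}(\Omega;\R^3)$. Let $w_k$ be given by Lemma~\ref{dec}. On $E$, outside a set of vanishing measure, $\nabla u_k=\ny_k-\ny$. Therefore
\[
\ny_kP_k^{-1}-(\ny+\nabla w_k)P^{-1}\to0\quad\text{in measure on }E .
\]
This difference tends to $0$ uniformly on sets $E^k\subset E$ with $|E\setminus E^k|\to0$. Using $V\ge0$, \eqref{plip} on $E^k$, and equiintegrability on $E\setminus E^k$, we obtain
\begin{equation}\label{low1}
\lim_{k\to+\infty}\io V\Big(\frac x{\eps_k},\ny_kP_k^{-1}\Big)\dd x\ge\liminf_{k\to+\infty}\int_EV\Big(\frac x{\eps_k},(\ny+\nabla w_k)P^{-1}\Big)\dd x .
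\end{equation}

Given $\delta>0$, split $E$ into finitely many measurable sets $E_j$ on which $(\ny,P)$ oscillates by less than $\delta$. Choose a value $(F_j,G_j)$ of $(\ny,P)$ in $E_j$ such that $V_\homo(F_j,G_j)\ge V_\homo(\ny,P)-\delta$ on $E_j$. By \eqref{plip}, replacing $(\ny,P)$ with $(F_j,G_j)$ on each $E_j$ changes the right-hand side of \eqref{low1} by at most $C\delta$, with $C$ independent of $\delta$. For every open set $O$ with $E_j\subset O\subset\Omega$, Theorem~\ref{classic} gives
\[
\liminf_{k\to+\infty}\int_OV\Big(\frac x{\eps_k},(F_j+\nabla w_k)G_j^{-1}\Big)\dd x\ge|O|\,V_\homo(F_j,G_j).
\]
By equiintegrability, the same holds with $E_j$ in place of $O$. We sum over $j$, and we let $\delta\to0$ and then $M\to+\infty$.
\end{proof}

\subsection{Recovery sequences for tame plastic strains}

\begin{definition}
A map $P\in W^{1,q}(\Omega;\SL(3))$ is \emph{tame} if there is an open set $U\subset\Omega$ with $|\Omega\setminus U|=0$ such that, for every cube $R\Subset U$ and $i=1,2,3$,
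\[
w_i(t)\coloneqq\int_{R\cap\{x_i=t\}}|P^{-1}|^p\dd\mathcal H^2<+\infty\quad\text{for a.e.\ }t .
\]
\end{definition}

\begin{remark}\label{tame}
If $P^{-1}\in L^p_{\rm loc}(U)$, then $P$ is tame. If $q\ge2p/(p+1)$, every $P$ is tame, because $W^{1,q}$ embeds in $L^{2p}$ in two dimensions and $|P^{-1}|\le C|P|^2$. For smaller $q$ this is no longer true. An example is $P=\diag(b,b,b^{-2})$ with $b(x)\coloneqq1+\sum_k2^{-k}|(x_1,x_2)-\xi_k|^{-1/p}$, where $\{\xi_k\}$ is dense in $\R^2$.
\end{remark}

Let $\mathrm{Lip}_c$ be the space of Lipschitz maps $\Omega\to\R^3$ with compact support.

\begin{lemma}\label{corr}
Let $P$ be tame and bounded on a measurable set $E\subset\Omega$. Let $\phi\in C_c^\infty(mQ;\R^3)$ be extended periodically. Then there are $\varphi_k\in\mathrm{Lip}_c$ such that $\varphi_k\to0$ uniformly and
\[
\big(\nabla\varphi_k-\mathbf 1_E\nabla\phi(\cdot/\eps_k)\big)P^{-1}\to0\quad\text{in }L^p(\Omega;\matr).
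\]
\end{lemma}

\begin{proof}
Among the subsets of $\{|P|\le M\}$, the class of those for which the statement holds is closed under finite disjoint unions and, by a diagonal argument, under convergence in measure. So we may assume that $E\Subset R\Subset U$ for a cube $R$, and that, for some $N$, $w_i(x_i)\le N$ for all $x\in E$ and all $i$. Let $\omega_i$ be the characteristic function of $\{w_i\le N\}$. Then
\[
\varrho(x)\coloneqq\sum_{i=1}^3\omega_i(x_i)\,|P^{-1}(x)|^p\quad\text{is integrable on }R .
\]
Fix $\delta\in(0,1)$ such that $\phi$ vanishes on $[0,m]^3\setminus(0,(1-\delta)m)^3$. We call a cube $Z=z+m\eps_kQ$, with $z\in m\eps_k\mathbb Z^3$, \emph{active} if $Z\subset R$ and $|Z\cap E|\ge(1-\delta)|Z|$. On an active cube we set
\[
\varphi_k\coloneqq\eps_k\,\phi\circ\Psi_Z,\qquad\Psi_Z(x)\coloneqq\Big(\frac1{\eps_k}\int_{z_i}^{x_i}\omega_i(t)\dd t\Big)_{i=1,2,3},
\]
and elsewhere we set $\varphi_k\coloneqq0$. The mean of $\omega_i$ over the $i$-th side of $Z$ is at least $|Z\cap E|/|Z|\ge1-\delta$. Hence $\varphi_k$ vanishes on $\partial Z$, and $\varphi_k\in\mathrm{Lip}_c$. Since $\partial_i\varphi_k=\omega_i(x_i)\,\partial_i\phi\circ\Psi_Z$, we have $|\nabla\varphi_kP^{-1}|^p\le C\varrho$ on $R$.

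Now we use Lebesgue's density theorem. For a.e.\ $x\notin E$, the cube containing $x$ is eventually not active. For a.e.\ $x\in E$, it is eventually active and $\Psi_Z(x)-(x-z)/\eps_k\to0$. Thus $\nabla\varphi_k-\mathbf 1_E\nabla\phi(\cdot/\eps_k)\to0$ a.e., and we conclude by dominated convergence.
\end{proof}

\begin{proposition}\label{osc}
Let $(y,P)\in\mathcal X$ with $P$ tame and $\ny P^{-1}\in L^p$, and let $\sigma>0$. Each of the following inequalities holds for some sequence $\{\varphi_k\}\subset\mathrm{Lip}_c$ such that $\varphi_k\to0$ uniformly and $\nabla\varphi_kP^{-1}\wk0$ in $L^p$:
\begin{align}
\limsup_{k\to+\infty}\io V\Big(\frac x{\eps_k},(\ny+\nabla\varphi_k)P^{-1}\Big)\dd x&\le\io V_\homo(\ny,P)\dd x+\sigma,\label{osc1}\\
\limsup_{k\to+\infty}\io W_n\Big(\frac x\eps,(\ny+\nabla\varphi_k)P^{-1}\Big)\dd x&\le\io V\Big(\frac x\eps,\ny P^{-1}\Big)\dd x+\sigma.\label{osc2}
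\end{align}
In \eqref{osc2}, $\eps>0$ and $n\ge n_0$ are fixed.
\end{proposition}

\begin{proof}
Set $A_j(x,z)\coloneqq(\ny(x)+\nabla\phi_j(z))P(x)^{-1}$. Let $\psi_j(x,z)\coloneqq V(z,A_j(x,z))$ in the first case, and $\psi_j(x,z)\coloneqq W_n(x/\eps,A_j(x,z))$ in the second. Put $g_j(x)\coloneqq\fint_{m_jQ}\psi_j(x,z)\dd z$. By \eqref{inf1} and \eqref{inf2}, $\inf_jg_j$ is the integrand on the right-hand side. As $g_1\in L^1$, dominated convergence provides a measurable partition $E_1,\dots,E_J$ of $\Omega$ such that $\ny$ and $P$ are bounded on $E_2,\dots,E_J$ and
\[
\sum_{j=1}^J\int_{E_j}g_j\dd x\le\io\inf_jg_j\dd x+\sigma .
\]
Let $\varphi_k$ be the sum of the maps that Lemma~\ref{corr} associates with $(E_j,\phi_j)$ for $j=2,\dots,J$. Since $\nabla\phi_j$ has zero mean, $\nabla\varphi_kP^{-1}\wk0$. By \eqref{plip}, the integral on the left-hand side equals $\sum_j\int_{E_j}\psi_j(x,x/\eps_k)\dd x+o(1)$.

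It remains to apply \eqref{RL}. The map $x\mapsto\psi_j(x,\cdot)$ has integrable norm on $E_j$, and it is strongly measurable. Indeed, in the first case it is a continuous function of $(\ny(x),P(x))$, and in the second it takes values in the separable space of continuous periodic functions.
\end{proof}

We now pass from $V$ back to $W$.

\begin{proposition}\label{baire}
Let $(y,P)$ be as in Proposition~\ref{osc}, and let $\eps,\sigma>0$. There is $\varphi\in\cY_0(\Omega)$ with $\|\varphi\|_\infty\le\sigma$ and
\[
\io W\Big(\frac x\eps,(\ny+\nabla\varphi)P^{-1}\Big)\dd x\le\Lambda\coloneqq\io V\Big(\frac x\eps,\ny P^{-1}\Big)\dd x+\sigma .
\]
\end{proposition}

\begin{proof}
Let $\Phi$ be the set of all $\varphi\in\mathrm{Lip}_c$ such that $\|\varphi\|_\infty<\sigma$ and $\io V(x/\eps,(\ny+\nabla\varphi)P^{-1})<\Lambda$. Let $\Phi_n\subset\Phi$ be defined in the same way with $W_n$ in place of $V$. The weak closure $X$ of $\{\nabla\varphi P^{-1}:\varphi\in\Phi\}$ in $L^p$ is nonempty and bounded, hence compact and metrizable for the weak topology. Applying \eqref{osc2} to $(y+\varphi,P)$ with $\varphi\in\Phi$, we see that $\{\nabla\varphi P^{-1}:\varphi\in\Phi_n\}$ is weakly dense in $X$ for every $n\ge n_0$.

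The $L^p$-norm is lower semicontinuous on $X$. By Baire's theorem, it has a point of continuity $\Xi\in X$. Choose $\varphi_n\in\Phi_n$ with $\nabla\varphi_nP^{-1}\wk\Xi$. The norms converge, so the convergence is strong by uniform convexity. Along a subsequence, it takes place in $L^p$ on almost every coordinate line, and $P$ is bounded on almost every such line. Thus the maps $\varphi_n$, extended by zero, converge in $W^{1,p}$ on almost every coordinate line. Their limit $\varphi$ belongs to $\cY_0(\Omega)$ and satisfies $\|\varphi\|_\infty\le\sigma$ and $\nabla\varphi P^{-1}=\Xi$. For every $m\ge n_0$, using $W_m\le W_n$ for $n\ge m$, we get
\[
\io W_m\Big(\frac x\eps,(\ny+\nabla\varphi)P^{-1}\Big)\dd x=\lim_{n\to+\infty}\io W_m\Big(\frac x\eps,(\ny+\nabla\varphi_n)P^{-1}\Big)\dd x\le\Lambda .
\]
We conclude by monotone convergence.
\end{proof}

\begin{coro}\label{cell}
The limit defining $W_\homo$ exists, and $W_\homo=V_\homo$.
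\end{coro}

\begin{proof}
Apply Proposition~\ref{baire} on $\lambda Q$ with $\eps=1$, $P\equiv G$, and $y(z)=Fz+\phi(z)$, where $\phi\in W_0^{1,p}(\lambda Q;\R^3)$. The resulting $\varphi$ lies in $W_0^{1,p}(\lambda Q;\R^3)$. Since $V\le W$, the infima for $W$ and for $V$ coincide for every $\lambda$.
\end{proof}

\subsection{Approximation by tame pairs}
The construction below is needed only in case (a) of Theorem~\ref{main}. For $(y,P)\in\mathcal X$ we write
\[
f[y,P]\coloneqq1+|\ny P^{-1}|^p+H_\homo(P)+|\nP|^q .
\]

\begin{proposition}\label{cut}
Let $p\le2$ and $q<2$. Let $(y,P)\in\mathcal X$ be such that $y$ is bounded and $f\coloneqq f[y,P]\in L^1(\Omega)$. For a.e.\ $x_0\in\Omega$ there is a sequence of radii $r\to0$ with the following property. Setting $B\coloneqq B(x_0,r)$, there are an open set $O\subset B$ and a pair $(\tilde y,\tilde P)\in\mathcal X$, equal to $(y,P)$ outside $O$, such that $\tilde P$ is locally bounded in $B$ and
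\[
\int_Of[\tilde y,\tilde P]\dd x=o(r^3).
\]
\end{proposition}

\begin{proof}
Since $2q-(8q-7)(2-q)=8q^2-21q+14>0$ and $q>1$, we can fix $s$, and then $N\in\mathbb N$, such that
\begin{equation}\label{exp}
\max\{2,8q-7\}<s<\frac{2q}{2-q},\qquad\kappa\coloneqq q-\frac{q-1}N>2\Big(1-\frac qs\Big).
\end{equation}
By \eqref{trunc}, $v\coloneqq y/|P|$ belongs to $W^{1,1}$, and $|\nabla v|+|\nP|\le Cf$. We fix Borel representatives of all functions, keeping $y$ bounded. For a.e.\ pair $(x,z)$ with $[x,z]\subset\Omega$, the restrictions of $v$ and $P$ to $[x,z]$ agree, a.e.\ and at the endpoints, with absolutely continuous functions whose derivatives are given by $\nabla v$ and $\nP$. The same then holds for $y=|P|v$. We call $x$ \emph{regular} if this happens for a.e.\ admissible $z$. Almost every point is regular.

Let $x_0$ be regular and a Lebesgue point of $f$. In this proof, constants may depend on $(y,P)$, on $x_0$, and on the exponents, but not on $r$ or on any index.

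\medskip\noindent\textit{Step 1: choice of $B$ and $O$.}
For small $\rho$, the function $t\mapsto\int_{\partial B(x_0,t)}f$ has integral at most $C\rho^3$ on $(0,2\rho)$. By the weak-type inequality for its maximal function, there is $r\in(\rho,2\rho)$ such that
\begin{equation}\label{shell}
\int_{\{x\in B\,:\,\dist(x,\partial B)<t\}}f\dd x\le Cr^2t\quad\text{for all }t>0 .
\end{equation}
With $\mathcal M$ the uncentered maximal operator, let $O\coloneqq\{x\in B:\mathcal M(f\mathbf 1_B)(x)>f(x_0)+1\}$. This set is open, and $|O|\le C\int_B|f-f(x_0)|$. Hence
\begin{equation}\label{small}
|O|\le\int_Of\dd x=o(r^3).
\end{equation}
For $0<\nu<3$ and $\ell\ge0$ we introduce the potentials
\[
I_\nu(x,\ell)\coloneqq r^{-\nu}\int_Bf(z)\,(\ell+|z-x|)^{\nu-3}\dd z .
\]
A decomposition into dyadic annuli shows that $I_\nu(x,0)\le C$ for $x=x_0$ and for $x\in B\setminus O$.

\medskip\noindent\textit{Step 2: triangulation.}
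We take a Whitney triangulation of $O$, obtained by subdividing sufficiently fine dyadic Whitney cubes (see, e.g., \cite[Section~4]{Zi}). It is locally finite and its tetrahedra are uniformly nondegenerate. Denoting its vertices by $a_i$, and setting $\ell_i\coloneqq\dist(a_i,\partial O)/10$ and $B_i\coloneqq B(a_i,\ell_i)$, every tetrahedron with vertex $a_i$ lies in $B_i$ and has diameter at least $c\ell_i$. In particular, $|a_i-a_j|\ge c\ell_i$ for $j\neq i$, and the balls $5B_i\subset O$ have bounded overlap. We write $j\sim i$ if $a_i$ and $a_j$ belong to a common tetrahedron. In that case $\ell_j\le1.1\,\ell_i$, $B_j\subset3B_i$, and $3B_j\subset5B_i$. Define
\[
f_i\coloneqq\fint_{5B_i}f\dd x,\qquad g_i\coloneqq I_{1/N}(a_i,\ell_i),\qquad b_i\coloneqq r\,I_\kappa(a_i,\ell_i)^{1/q}.
\]
The numbers $g_i$ and $b_i$ are comparable for neighboring indices. Since $f\ge1$ and $\kappa\le q$,
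\begin{equation}\label{basic}
g_i\ge c,\qquad b_i\ge cr,\qquad\ell_if_i^{1/q}\le Cb_i,\qquad\sum_i\ell_i^3f_i\le C\int_Of\dd x .
\end{equation}

We call $i$ a \emph{boundary index} if $\dist(a_i,\partial B)=10\ell_i$, and an \emph{interior index} otherwise. For an interior index there is a point of $B\setminus O$ at distance $10\ell_i$ from $a_i$, so that $b_i\le Cr$. Let $\cJ_n$ be the set of boundary indices with $2^{-n-1}r<\ell_i\le2^{-n}r$. We claim that
\begin{equation}\label{sums}
\sum_{i\in\cJ_n}\ell_i^2(f_i+g_i)\le Cr^2,\qquad\sum_{i\in\cJ_n}\ell_i^2b_i^s\le Cr^{2+s}.
\end{equation}
For $i\in\cJ_n$ and $\rho\ge2^{-n}r$, put $\mu_i(\rho)\coloneqq\rho^{-3}\int_{B\cap B(a_i,\rho)}f$. The sets $B\cap B(a_i,\rho)$ lie within distance $11\rho$ of $\partial B$. They overlap at most $C(2^n\rho/r)^2$ times, because their centers are $c2^{-n}r$-separated and lie in a shell of width $C2^{-n}r$. Thus \eqref{shell} gives
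\[
\mu_i(\rho)\le C(r/\rho)^2,\qquad\sum_{i\in\cJ_n}\ell_i^2\mu_i(\rho)\le Cr^2 .
\]
This proves the bound for $f_i$. It also yields $\sum_{i\in\cJ_n}\ell_i^2\mu_i(\rho)^\theta\le Cr^2(r/\rho)^{2(\theta-1)}$ for $\theta\ge1$. Since $I_\nu(a_i,\ell_i)\le C\sum_{k=0}^n2^{-k\nu}\mu_i(2^{1-k}r)$, Minkowski's inequality shows that
\[
\sum_{i\in\cJ_n}\ell_i^2I_\nu(a_i,\ell_i)^\theta\le Cr^2\quad\text{if }\nu>2(1-1/\theta).
\]
We obtain \eqref{sums} by choosing $(\nu,\theta)=(1/N,1)$ and $(\nu,\theta)=(\kappa,s/q)$, the latter being allowed by \eqref{exp}.

\medskip\noindent\textit{Step 3: connecting curves.}
Let $D\subset\Omega$ be a ball of radius $\rho$, and let $x\in D$, $m\ge1$, $\beta\ge0$, and $\nu\coloneqq(\beta+1)/m<3$. A change of variables and Fubini's theorem give
\begin{equation}\label{pencil}
\fint_D\int_0^1t^\beta f\big(x+t^m(z-x)\big)\dd t\dd z\le C\rho^{-\nu}\int_Df(z)|z-x|^{\nu-3}\dd z .
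\end{equation}
By Chebyshev's inequality, we can select regular points $x_i\in B_i$ such that
\begin{equation}\label{points}
\frac1{\ell_i}\int_{3B_i}\frac{f(z)}{|z-x_i|^2}\dd z\le C\fint_{3B_i}f,\qquad I_\nu(x_i,0)\le CI_\nu(a_i,\ell_i)\quad\text{for }\nu\in\{\kappa,1/N\}.
\end{equation}

\emph{Long curves.} Join $x_i$ and $x_0$ to a point $z\in B$ by the paths $x_i+t^N(z-x_i)$ and $x_0+t^N(z-x_0)$. We apply \eqref{pencil} with $D=B$ and $m=N$, first with $\beta=(N-1)q$, which gives $\nu=\kappa$, and then with $\beta=0$. For a suitable $z$, the values of $P$ along the two paths form a curve $\Gamma_i\colon[0,1]\to\SL(3)$ from $P(x_i)$ to $P(x_0)$ with
\begin{equation}\label{long}
\int_0^1|\dot\Gamma_i|^q\dd t\le Cb_i^q,\qquad\int_0^1H_\homo(\Gamma_i)\dd t\le Cg_i .
\end{equation}
In particular, $|P(x_i)-P(x_0)|\le Cb_i$. The same argument shows that $|P-P(x_0)|\le Cr$ a.e.\ in $B\setminus O$.

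\emph{Short curves.} For each edge $[a_j,a_k]$, we use \eqref{pencil} with $m=1$ and $\beta=0$ in $3B_j$ and in $3B_k$. We find a path $\gamma_{jk}\colon[0,1]\to B$ from $x_j$ to $x_k$, made of two segments that meet in $B_j$, such that $|\dot\gamma_{jk}|\le C\ell_j$ and $\int_0^1f(\gamma_{jk})\dd t\le C\fint_{3B_j}f+C\fint_{3B_k}f$. Hence, if $j,k\sim i$, the curve $\Gamma_{jk}\coloneqq P\circ\gamma_{jk}$ satisfies
\begin{equation}\label{short}
\int_0^1|\dot\Gamma_{jk}|^q\dd t\le C\ell_i^qf_i,\qquad\int_0^1H_\homo(\Gamma_{jk})\dd t\le Cf_i .
\end{equation}
By \eqref{basic}, $|\Gamma_{jk}|\le C(1+b_i)$. Integrating $|\ny|\le|P|f^{1/p}$ along $\gamma_{jk}$, and recalling that $y$ is bounded, we get
\begin{equation}\label{dy}
|y(x_j)-y(x_k)|\le C\min\big\{\ell_i(1+b_i)f_i^{1/p},\,1\big\}.
\end{equation}

\medskip\noindent\textit{Step 4: definition of $(\tilde y,\tilde P)$.}
In $O$, let $\tilde y$ be affine on each tetrahedron, with $\tilde y(a_i)\coloneqq y(x_i)$. Set
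\[
\tau_i\coloneqq(r/\ell_i)^{1/7}\ge1 .
\]
We say that $i$ is \emph{kept} if $b_i\le\tau_i$, and \emph{reset} otherwise. We put $\tilde P(a_i)\coloneqq P(x_i)$ in the first case and $\tilde P(a_i)\coloneqq P(x_0)$ in the second. On an edge $[a_j,a_k]$, parametrized affinely, we let $\tilde P$ be
\begin{itemize}
\item the curve $\Gamma_{jk}$, if both indices are kept;
\item the curve $\Gamma_j$, if $j$ is kept and $k$ is reset;
\item the constant $P(x_0)$, if both are reset.
\end{itemize}
We extend $\tilde P$ to each triangle, and then to each tetrahedron, so that it is constant on the rays from the barycenter. As $q<2$, these homogeneous extensions are of class $W^{1,q}$, and $\tilde P\in W^{1,q}_{\rm loc}(O;\SL(3))$. By integration in polar coordinates, the means of $|\nabla\tilde P|^q$ and of $H_\homo(\tilde P)$ on a tetrahedron are bounded by $C$ times the sums of the corresponding means on its edges.

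Fix $\Lambda\ge1$ such that $b_j/\tau_j\le\Lambda b_i/\tau_i$ whenever $j\sim i$, and let $\cL\coloneqq\{i:b_i>\tau_i/\Lambda\}$. If $i\notin\cL$, all the neighbors of $i$ are kept. If $b_i>\Lambda\tau_i$, they are all reset. For small $r$, $\cL$ contains only boundary indices. By \eqref{basic} and \eqref{long}--\eqref{dy}, on a tetrahedron $S$ with vertex $a_i$ we have
\begin{gather}
\fint_S\big(|\nabla\tilde P|^q+H_\homo(\tilde P)\big)\dd x\le Cf_i+C\,\mathbf 1_\cL(i)\big(\ell_i^{-q}b_i^q+g_i\big),\label{S1}\\
|\tilde P-P(x_i)|\le C\ell_if_i^{1/q}+C\,\mathbf 1_\cL(i)\,b_i,\qquad|\tilde P|\le C(1+b_i),\label{S2}\\
|\nabla\tilde y\tilde P^{-1}|^p\le\begin{cases}C(1+b_i)^6f_i&\text{if }b_i\le\Lambda\tau_i,\\C\min\{b_i^pf_i,\ell_i^{-p}\}&\text{if }b_i>\Lambda\tau_i.\end{cases}\label{S3}
\end{gather}
In \eqref{S3} we used $|\tilde P^{-1}|\le C(1+b_i)^2$ and $3p\le6$ in the first case, and $\tilde P=P(x_0)$ on $S$ in the second.

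Outside $O$ we set $(\tilde y,\tilde P)\coloneqq(y,P)$. Then $\tilde P$ is locally bounded in $B$. This follows from Step~3 in $B\setminus O$. In $O$, it follows from \eqref{S2}, because $b_i\le Cr$ for interior indices, while \eqref{sums} bounds $b_i$ in terms of $\dist(a_i,\partial B)$ for boundary ones.

\medskip\noindent\textit{Step 5: energy estimate.}
By \eqref{small} and \eqref{basic}, $\sum_i\ell_i^3f_i=o(r^3)$. This settles the first term in \eqref{S1}, and also \eqref{S3} for interior indices.

If $i\in\cL$, then $b_i\ge c$, and \eqref{sums} forces $\ell_i\le Cr^{1+s/2}$. Summing the first bound in \eqref{sums} over these scales, we get $\sum_{i\in\cL}\ell_i^3g_i\le Cr^{3+s/2}$. Moreover, $b_i^q\le C\tau_i^{q-s}b_i^s$ on $\cL$. Since $(s-q)/7>q-1$ by \eqref{exp},
\begin{equation}\label{cap}
\sum_{i\in\cL}\ell_i^{3-q}b_i^q\le C\sum_n(2^{-n}r)^{1-q}\,2^{-n(s-q)/7}\,r^{2+s}\le Cr^{3+s-q}.
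\end{equation}

In \eqref{S3}, the boundary indices with $b_i\le\Lambda\tau_i$ contribute at most
\[
C\sum_n2^{6n/7}\sum_{i\in\cJ_n}\ell_i^3f_i\le C\sum_n2^{6n/7}\min\Big\{2^{-n}r^3,\int_Of\dd x\Big\}=o(r^3).
\]
For the remaining ones, let $\alpha\coloneqq s/(s+p)$, so that $p\alpha=s(1-\alpha)$ and
\[
\min\{b_i^pf_i,\ell_i^{-p}\}\le(b_i^s)^{1-\alpha}f_i^\alpha\,\ell_i^{-p(1-\alpha)} .
\]
We have $p(1-\alpha)=p^2/(s+p)<1$, because $p^2-p\le2<s$. By H\"older's inequality and \eqref{sums}, the contribution of these indices is at most
\[
C\sum_n(2^{-n}r)^{1-p(1-\alpha)}\,r^{2+s(1-\alpha)}\le Cr^{3+(s-p)(1-\alpha)} .
\]
As $s>\max\{p,q\}$, all the terms are $o(r^3)$. Therefore $\int_Of[\tilde y,\tilde P]=o(r^3)$.

\medskip\noindent\textit{Step 6: the pair belongs to $\mathcal X$.}
Integration along segments, together with \eqref{pencil} and \eqref{points}, gives
\[
\int_{B_j}\big(|v-v(x_j)|+|P-P(x_j)|\big)\dd x\le C\ell_i^4f_i\quad\text{for }j\sim i .
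\]
Since $v$ is bounded and $|P|\ge1$, we also have $|y(x_j)-y|/|P|\le|v(x_j)-v|+C|P(x_j)-P|$. On each tetrahedron, $\tilde y$ is a convex combination of the values $y(x_j)$. Using \eqref{S2} and \eqref{cap}, we deduce that
\[
\int_O\frac{|\tilde P-P|+|\tilde y-y|/|P|}{\dist(x,\partial O)}\dd x\le C\sum_i\ell_i^3f_i+C\sum_{i\in\cL}\ell_i^2b_i<+\infty .
\]
Now, let $u$ be locally absolutely continuous on a bounded open set $A\subset\R$, with $u'$ and $u/\dist(\cdot,\partial A)$ integrable. Then $u$ tends to $0$ at the endpoints of each component of $A$, so its extension by zero is absolutely continuous. We apply this fact with $A=L\cap O$, for almost every coordinate line $L$. The choice $u=\tilde P-P$ shows that $\tilde P\in W^{1,q}(\Omega;\SL(3))$. Consequently, $P$ and $\tilde P$ are bounded on a.e.\ $L$, and so $\ny$ and $\nabla\tilde y$ are integrable on $L\cap O$. The choice $u=\tilde y-y$ then shows that $\tilde y\in\cY(\Omega)$.
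\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions on $W_\homo$ follow from Corollary~\ref{cell} and \eqref{Vgrowth}.

For the lower bound we may assume that the energies are bounded. By \ref{E2} and Lemma~\ref{comp}, $(y,P)\in\mathcal X$ and $P_k\wk P$ in $W^{1,q}$. We conclude by Proposition~\ref{lower}, the inequality $V\le W$, Lemma~\ref{hard}, and the weak lower semicontinuity of the norm. Conditions (a)--(c) play no role here.

For the upper bound, let $\cF(y,P)<+\infty$. Suppose first that $P$ is tame, which by Remark~\ref{tame} is automatic in cases (b) and (c). Let $\varphi_k$ be as in \eqref{osc1}, and apply Proposition~\ref{baire} to $(y+\varphi_k,P)$ with $\eps=\eps_k$ and error $1/k$. Taking Lemma~\ref{hard} into account, we obtain maps $y_k$ such that $y_k-y\to0$ uniformly and $\limsup_k\cF_{\eps_k}(y_k,P)\le\cF(y,P)+\sigma$. A diagonal argument removes $\sigma$.

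We are left with the case $p\le2$, $q<2$. Convergence in measure is metrizable, so the $\Gamma$-upper limit is lower semicontinuous. Hence it suffices to approximate $(y,P)$ in measure by pairs with tame plastic strain, whose energies have upper limit at most $\cF(y,P)$. By \eqref{trunc} and \eqref{Vgrowth}, $\cF(T_M(y),P)\to\cF(y,P)$ as $M\to+\infty$, and we may thus assume that $y$ is bounded.

Let $\sigma>0$. By Proposition~\ref{cut} and Vitali's covering theorem, almost all of $\Omega$ is covered by countably many disjoint balls $B^l\Subset\Omega$, each carrying a modification $(\tilde y^l,\tilde P^l)$ on a set $O^l\subset B^l$ with $\int_{O^l}f[\tilde y^l,\tilde P^l]\le\sigma|B^l|$. Let $(\tilde y,\tilde P)$ be obtained by performing all these modifications. It is the limit in measure of the pairs obtained by performing finitely many of them, so it belongs to $\mathcal X$ by Lemma~\ref{comp}. The map $\tilde P$ is locally bounded in $\bigcup_lB^l$, hence tame. Finally, $(\tilde y,\tilde P)$ differs from $(y,P)$ on a set of measure at most $\sigma|\Omega|$, and $\cF(\tilde y,\tilde P)\le\cF(y,P)+C\sigma|\Omega|$ by \eqref{Vgrowth}.
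\end{proof}

\subsection{Convergence of minimum problems}

\begin{proof}[Proof of Corollary~\ref{cor}]
The constructions above preserve $\mathcal X_D$. Indeed, the correctors belong to $\cY_0(\Omega)$; the truncation $T_M$ does not affect the boundary datum if $M\ge\|y_D\|_\infty$; and each modification from Proposition~\ref{cut} is compactly supported, so that Lemma~\ref{comp}(i) applies to their union. Hence the restrictions of $\cF_\eps$ to $\mathcal X_D$ $\Gamma$-converge to the restriction of $\cF$. The latter is finite at $(y_D,G)$ for every constant $G\in K$.

By the lower bound on $H$ and Lemma~\ref{comp}, sequences in $\mathcal X_D$ with bounded energy are precompact in $\mathcal X_D$ for convergence in measure. The statement now follows from the fundamental theorem of $\Gamma$-convergence \cite[Theorem~7.2]{BD}.
\end{proof}

\end{document}
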